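\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\SetKwInput{KwInput}{Input}
\SetKwInput{KwOutput}{Output}

\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sq}{\overline{s}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}
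\DeclareMathOperator{\Res}{Res}

\title[The Riemann--Hilbert Problem for Scalar Equations]{On the Undecidability of the Riemann--Hilbert Problem for Scalar Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a computable algebraically closed field of characteristic zero and of transcendence degree at least three. We prove that no algorithm decides whether a Fuchsian equation of order two over $C(z)$ is gauge equivalent to one without apparent singularities. In particular, Hilbert's twenty-first problem for scalar equations is undecidable, even when the monodromy matrices are fixed and only the singular points vary.\\
In the first part we study how differentials satisfying the Stieltjes--Bethe equations degenerate. In the second part we derive a rigidity theorem for one explicit system. In the third part we encode Hilbert's tenth problem in the positions of the singular points. We also show that the specializations of the $\SL_2$ normal form with poles in a given set cannot be recognized up to gauge equivalence, and that the least number of apparent singularities, counted with multiplicity, is not computable in any order $n\geq 2$.
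\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Scalar Equations and Normal Forms}
Let $C$ be an algebraically closed field of characteristic zero and let $F=C(z)$ with derivation $\partial=\frac{d}{dz}$. A cyclic vector turns every linear differential system over $F$ into a scalar equation
\[
L(y) \, := \, y^{(n)}+a_{n-1}y^{(n-1)}+\dots+a_0y \, = \, 0\,.
\]
This usually creates new singular points. They are \emph{apparent}, which means that all local solutions at these points are Laurent series. One would like to know when they can be avoided. For $C=\CC$ and regular singular systems this is Hilbert's twenty-first problem in its scalar form:
\begin{quote}
Given a finite set $S\subset\PP(\CC)$ and a representation of $\pi_1(\PP(\CC)\setminus S)$, is there a Fuchsian equation with this monodromy and with no singular point outside $S$?
\end{quote}

The same question arises for the normal form matrices $A_G(\boldsymbol{s})$ of the classical groups studied by D.~Robertz and M.~Sei\ss{} in \cite{RS}. The simplest of them is
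\[
A_{\SL_2}(s) \, = \, \begin{pmatrix}0&1\\ s&0\end{pmatrix}.
\]
Under certain assumptions, these authors compute the differential Galois group of a given specialization of $A_G(\boldsymbol{s})$. We consider the opposite direction and ask which systems are gauge equivalent to a specialization whose poles lie in a given set.

\subsection*{State of the Art}
The passage from an equation to its Galois group is effective. This was shown by J.~Kovacic \cite{Kovacic} in order two and by E.~Hrushovski \cite{Hrushovski} in general. In the opposite direction much is known as long as the singular points are not prescribed. D.~Arinkin \cite{Arinkin} proved that every irreducible connection on a curve has a generic oper structure, which is the geometric counterpart of a normal form. For equations of order two whose singular points may be moved, the possible monodromy representations were determined by G.~Faraco and S.~Gupta \cite{FG}, following the work of D.~Gallo, M.~Kapovich and A.~Marden \cite{GKM} on closed surfaces.

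For prescribed singular points, a count of parameters going back to H.~Poincar\'e shows that apparent singularities are needed in general (cf.\ \cite{AB}). The problem is thus to say for which data they are needed, and how many. M.~Ohtsuki \cite{Ohtsuki} gave an upper bound. For irreducible monodromy A.~A.\ Bolibrukh \cite{Bolibrukh} expressed the least number through an extremum over infinitely many vector bundles. Bounds for arbitrary monodromy can be found in \cite{vdPS,Vyugin}. These results do not provide a procedure which decides a given instance.

Several decision problems for differential equations are known to be unsolvable. Those known to us concern nonlinear or partial differential equations (cf.\ \cite{DL}), or ask for special values of free parameters in a family of linear equations (cf.\ \cite{Boucher}). The problem treated here concerns a single linear ordinary differential equation.

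\subsection*{The Contribution of the Paper}
We show that no decision procedure exists. Suppose that $C$ is computable and has transcendence degree at least three over $\Q$. An example is the algebraic closure of $\Q(e,e^{\sqrt2},e^{\sqrt3})$ in $\CC$. Our main result is Theorem~\ref{thm:main}, which has the following consequences.
\begin{itemize}
\item It is undecidable whether a Fuchsian equation of order two over $F$ is gauge equivalent to one without apparent singularities.
\item There is one matrix $A_*\in\mathfrak{sl}_2(F)$ for which it is undecidable, given a finite set $S$, whether $A_*$ is gauge equivalent to some $A_{\SL_2}(\sq)$ with all poles in $S$.
\item For $C\subset\CC$ there is one tuple of commuting non-identity matrices in $\SL_2(C)$ for which it is undecidable, given the singular points, whether it is the monodromy of a Fuchsian equation.
\item For every $n\geq2$, the least number of apparent singularities, counted with multiplicity, is not a computable function of the singular points and the monodromy.
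\end{itemize}
The differential Galois group of $A_*$ is $\{\pm1\}\times\mathbb{G}_a$. So the recognition problem is unsolvable even for a system whose direct problem is trivial.

\subsection*{The Test Equation}
The quotient of two solutions of our equations has a rational derivative $w$, and the monodromy prescribes the residues of $w\,dz$. We prescribe non-zero residues at the three roots $x_1,x_2,x_3$ of $\varphi(z)=t$, where $\varphi=z^3+z$, and the residue zero at all other finite points. We start from a function $w_*$ with simple poles at the $x_i$ and a triple pole at $0$. Multiplying $w_*$ by a polynomial
\begin{equation}\label{eq:intro}
\prod_{\alpha\in\cA}(1-\alpha\varphi(z))^{m_\alpha}
\end{equation}
preserves the ratios of the residues at the $x_i$. The zeros of the product lie in a set which is independent of the exponents $m_\alpha$. The vanishing of its residue at $0$ is a quadratic equation for the $m_\alpha$. A suitable choice of the algebraic numbers $\alpha$ makes this one equation equivalent to any given Diophantine equation.

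\subsection*{Rigidity}
The main difficulty is the converse. An arbitrary equation with the required monodromy gives a function $w$ whose orders at the singular points are unknown, and which may have any number of further double poles. We let the residues at the $x_i$ tend to zero at independent rates and show that the limit of $w/w_*$ is a rational function of $\varphi$. It then has the form \eqref{eq:intro} up to a constant factor, and its exponents solve the quadratic equation. The argument needs no bound on the degree of $w$.

\subsection*{The Structure of the Paper and Conclusions}
Part~\ref{part:I} introduces admissible differentials and their reductions. Part~\ref{part:II} constructs the test equation and proves the rigidity theorem. Part~\ref{part:III} contains the encoding and the undecidability results. A general position statement is proved in the appendix, which is followed by a table of notation. The only deep external input is the negative solution of Hilbert's tenth problem.

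The proof uses three algebraically independent constants. They are fixed once and for all, and the part of the input which varies consists of algebraic numbers. We do not settle the case $C=\Qb$. Our monodromy is reducible, and most of its local matrices are equal to $-I$. The case of irreducible monodromy remains open, as does the recognition of the normal forms of the simple groups of higher rank.

\part{Admissible Differentials}\label{part:I}

\section{Scalar Equations and Admissible Differentials}

Differential operators are taken to be monic. Two operators over $F$ are called \emph{equivalent} if their companion matrices are related by a gauge transformation
\[
g.A \, = \, gAg^{-1}+\partial(g)g^{-1}, \qquad g\in\GL_n(F)\,.
\]
In order two this means that a map $y\mapsto ay+by'$ with $a,b\in F$ is a bijection between their solution spaces. Equivalent operators have the same non-apparent singular points.

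\begin{definition}
Let $K$ be an algebraically closed field of characteristic zero and let $S\subset\PP(K)$ be finite. A non-zero rational differential $\omega$ on $\PP_K$ is \emph{$S$-admissible} if at every point outside $S$ it has either order zero or a double pole with residue zero. Its poles outside $S$ are called its \emph{free poles}.
\end{definition}

If $\omega=w\,dz$, then the vanishing of the residue at a free pole $\rho\in K$ means that
\begin{equation}\label{eq:bethe}
\sum_{p\in K,\ p\neq\rho}\frac{\ord_p(w)}{\rho-p} \, = \, 0\,.
\end{equation}
These are the Stieltjes--Bethe equations. Their relation to equations of order two is classical (cf.\ \cite{SV,Korotkin}). We need it in the following form.

\begin{lemma}\label{lem:operator}
Let $S\subset\PP(C)$ be finite with $\infty\in S$, and let $L=\partial^2+a_1\partial+a_0\in F[\partial]$ have no singular point outside $S$. Suppose that $L$ has solutions $y_1\neq0$ and $y_2$ with
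\[
y_1'/y_1\in F \quad\text{and}\quad w \, := \, (y_2/y_1)'\in F^\times,
\]
and that all residues of $w\,dz$ outside $S$ vanish. Then $w\,dz$ is $S$-admissible.
\end{lemma}

\begin{proof}
The function $v=y_1'/y_1$ satisfies $v'+v^2+a_1v+a_0=0$. Hence each pole of $v$ outside $S$ is simple with residue $1$. The Wronskian of $y_1,y_2$ is $y_1^2w$, and so $w'/w=-a_1-2v$. Thus $w$ has order $0$ or $-2$ at every point outside $S$.
\end{proof}

\section{The Reduction of an Admissible Differential}

We describe degenerations by means of valuations. Letting singular points collide and rescaling is a standard technique for the Bethe equations (cf.\ \cite{RV}) and for abelian differentials (cf.\ \cite{BCGGM}). We prove the statements which we need.

An \emph{absolute value} is always non-archimedean, real valued and trivial on $\Q$. Recall that it extends to every larger field. Let $K$ be algebraically closed with an absolute value, valuation ring $\mathcal{O}$ and residue field $\wt K$. A coordinate $z$ defines a reduction map $\PP(K)\to\PP(\wt K)$, $p\mapsto\wt p$. We call its fibers \emph{classes}.

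A differential $\omega=w\,dz$ is \emph{normalized} if $w$ has Gauss norm $1$. Every non-zero differential has a normalized constant multiple. A normalized differential has a reduction $\wt\omega=\wt w\,dz\neq0$, and for $\xi\in\PP(\wt K)$ we have
\begin{equation}\label{eq:reduction}
\ord_\xi\wt\omega \, = \, \sum_{\wt p=\xi}\ord_p\omega\,, \qquad
\Res_\xi\wt\omega \, = \, \Big(\sum_{\wt p=\xi}\Res_p\omega\Big)^{\sim},
\end{equation}
where the last sum lies in $\mathcal{O}$. For finite $\xi$ the first formula follows by factoring $w$. For the second one write $w=N/(Q_1Q_2)$ with polynomials of Gauss norm $1$, where $Q_1$ is monic with all its roots in the class of $\xi$ and $Q_2$ has no root in this class. Then $Q_2$ is invertible in $\mathcal{O}[z]/(Q_1)$. The sum of the residues is the coefficient of $z^{\deg Q_1-1}$ in the remainder of $NQ_2^{-1}$ modulo $Q_1$, and this description commutes with reduction. The case $\xi=\infty$ follows, since the orders add up to $-2$ and the residues to $0$.

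\begin{lemma}\label{lem:annulus}
Let $\omega$ be $S$-admissible, let $0\leq r<1$ and suppose that $S$ does not meet the annulus $r<|z|<1$. Let $m$ be the sum of the orders of $\omega$ in the disc $|z|\leq r$ and let $k$ be the number of free poles in the annulus. Then $k=0$ or $k=m+1$.
\end{lemma}

\begin{proof}
We multiply \eqref{eq:bethe} by $\rho$ and sum over the free poles $\rho$ in the annulus. The quotient $\rho/(\rho-p)$ reduces to $1$ if $|p|\leq r$ and to $0$ if $|p|\geq1$. Each unordered pair of free poles $\rho,\rho'$ in the annulus contributes
\[
-2\Big(\frac{\rho}{\rho-\rho'}+\frac{\rho'}{\rho'-\rho}\Big) \, = \, -2\,.
\]
So the integer $km-k(k-1)$ reduces to zero, and hence it is zero.
\end{proof}

\begin{corollary}\label{cor:reduction}
Let $\omega$ be normalized and $S$-admissible.
\begin{enumerate}
\item\label{cor:reduction(a)} Let $p$ be a pole of $\omega$ such that no other point of its class lies in $S$. Then $\omega$ has no other zero or pole in this class. In particular, $\wt\omega$ has a pole at $\wt p$, and its residue is the reduction of $\Res_p\omega$.
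\item\label{cor:reduction(b)} The differential $\wt\omega$ is $\wt S$-admissible.
\end{enumerate}
\end{corollary}

\begin{proof}
After a change of coordinate in $\GL_2(\mathcal{O})$ we have $p=0$. Lemma~\ref{lem:annulus} with $r=0$ and $m<0$ gives $k=0$. Together with \eqref{eq:reduction} this proves \ref{cor:reduction(a)}. We obtain \ref{cor:reduction(b)} by applying \ref{cor:reduction(a)} to the free poles whose classes do not meet $S$.
\end{proof}

\begin{corollary}\label{cor:algebraic}
Let $S\subset\PP(\Qb)$ and let $\omega$ be an $S$-admissible differential over an algebraically closed field $K\supset\Qb$. If $\omega$ has a pole in $S$, then it is a constant multiple of a differential over $\Qb$.
\end{corollary}

\begin{proof}
We may assume that the pole in $S$ is $\infty$. Suppose that a free pole $\rho$ is transcendental, and choose an absolute value on $K$ which is trivial on $\Qb$ and satisfies $|\rho|>1$. Then $\rho$ lies in the class of $\infty$, which contains no other point of $S$. This contradicts Corollary~\ref{cor:reduction}~\ref{cor:reduction(a)}. Thus the divisor of $\omega$ is defined over $\Qb$.
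\end{proof}

\section{Differentials with Three Special Points}

The next lemma rules out the cancellation of residues in our limits. It holds for all orders and for any number of free poles.

\begin{lemma}\label{lem:three}
Let $p_1,p_2,p_3$ be distinct points and let $\omega$ be a $\{p_1,p_2,p_3\}$-admissible differential with poles at $p_1$ and $p_2$. Then its residues at $p_1$ and $p_2$ are non-zero.
\end{lemma}

\begin{proof}
Let the poles at $p_1$ and $p_2$ have orders $e_1+1$ and $e_2+1$, and let $k$ be the number of free poles. Since $\omega$ has degree $-2$, we have
\[
\ord_{p_3}\omega \, = \, e_1+e_2+2k \, \geq \, 0\,.
\]
So the residues at $p_1$ and $p_2$ are opposite. If they vanish, then $\omega=dR$ for a non-constant rational function $R$ of degree $e_1+e_2+k$. But $R-R(p_3)$ has a zero of order $e_1+e_2+2k+1$ at $p_3$, which is impossible.
\end{proof}

\begin{corollary}\label{cor:collision}
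Let $\omega$ be $S$-admissible with two distinct poles $p_1,p_2\in S$. Suppose that, for some absolute value and some coordinate, $\wt S$ has at most three elements and each of $p_1,p_2$ is the only point of $S$ in its class. Then the residues of $\omega$ at $p_1$ and $p_2$ are non-zero.
\end{corollary}

\begin{proof}
We normalize $\omega$. By Corollary~\ref{cor:reduction}, Lemma~\ref{lem:three} applies to $\wt\omega$ and shows that the two residues have non-zero reductions.
\end{proof}

\part{The Test Equation and Its Rigidity}\label{part:II}

\section{The Construction of the Test Equation}

From now on we assume that $C$ contains elements $t,\delta_1,\delta_2$ which are algebraically independent over $\Q$. We put $\delta_3=\delta_1\delta_2$ and
\[
\varphi(z) \, = \, z^3+z\,,
\]
and we denote by $x_1,x_2,x_3\in C$ the roots of $\varphi(z)-t$. This polynomial is irreducible over $\Qb(t)$ and has discriminant $-4-27t^2$, so its Galois group is $S_3$. The map $\varphi$ has two simple finite critical points, and their images lie in $\Q(\sqrt{-3})^\times$.

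\begin{proposition}\label{prop:generic}
There is a polynomial $q\in\Q[z]$ of degree five such that
\[
w_0 \, := \, z^{-3}+z^{-2}+z^{-1}+q(z)
\]
has the following properties.
\begin{enumerate}
\item\label{prop:generic(a)} It does not vanish at the critical points of $\varphi$.
\item\label{prop:generic(b)} Let $\tau\in\Qb$ be a zero or a pole of $h\in\Qb(z)^\times$. Then there is $\xi\in\varphi^{-1}(\tau)$ with $\ord_\xi w_0=0$ at which $h(\varphi)\,w_0\,dz$ does not have a double pole with residue zero.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix~\ref{app:generic}.
\end{proof}

We fix such a polynomial $q$. In a differential extension of $F$ without new constants we choose $\Lambda$ and $\eta$ with
\[
\Lambda' \, = \, \sum_{i=1}^3\frac{\delta_i}{z-x_i} \qquad\text{and}\qquad \eta^{-2} \, = \, w_* \, := \, w_0+\Lambda'\,.
\]

\begin{definition}\label{def:test}
The \emph{test equation} is the system with matrix and fundamental matrix
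\[
A_* \, = \, \begin{pmatrix}-w_*'/(2w_*)&\Lambda'/w_*\\ 0&w_*'/(2w_*)\end{pmatrix}, \qquad
\mathcal{Y}_* \, = \, \begin{pmatrix}\eta&\eta\Lambda\\ 0&\eta^{-1}\end{pmatrix}.
\]
Let $S_*$ consist of $0,\infty,x_1,x_2,x_3$ and the zeros of $w_*$. For a finite set $\cA\subset\Qb\setminus\Q(\sqrt{-3})$ we put
\[
S(\cA) \, = \, S_*\cup\bigcup_{\alpha\in\cA}\varphi^{-1}(1/\alpha)\,.
\]
For $S=S(\cA)$ we denote by $L_S\in F[\partial]$ the operator of order two with the solutions $\chi$ and $\chi\Lambda$, where
\[
\chi \, = \, \prod_{p\in S\setminus\{\infty\}}(z-p)^{1/2}.
\]
\end{definition}

\begin{remark}\label{rem:test}
The operator $L_S$ is Fuchsian, and its non-apparent singular points are exactly the points of $S$. Indeed, $\chi$ is ramified at the finite points of $S$, and $\Lambda$ has a logarithm at $\infty$ because $\delta_1+\delta_2+\delta_3\neq0$.

The elements $1,\delta_1,\delta_2,\delta_3$ are linearly independent over $\overline{\Q(t)}$, so $w_*$ has no zero in $\Qb$. Moreover, no $1/\alpha$ is a critical value of $\varphi$. Hence $|S(\cA)|=|S_*|+3|\cA|$.
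\end{remark}

We say that a differential \emph{has the test residues} if its residue is $\delta_i$ at $x_i$ for $i=1,2,3$ and is zero at all other points of $C$.

\begin{proposition}\label{prop:necessary}
Let $S=S(\cA)$ and let $L\in F[\partial]$ be an operator of order two with no singular point outside $S$. Suppose that $L$ is equivalent to $L_S$, or that its companion matrix is gauge equivalent to $A_*$. Then there is an $S$-admissible differential with the test residues.
\end{proposition}

\begin{proof}
In the first case $L$ has a basis of solutions
\[
y_1 \, = \, a\chi+b\chi', \qquad y_2 \, = \, y_1\Lambda+b\chi\Lambda'
\]
with $a,b\in F$. In the second case it has a basis $y_1=a\eta$, $y_2=y_1\Lambda+b\eta^{-1}$. In both cases $y_1'/y_1\in F$ and $y_2/y_1-\Lambda\in F$. So $(y_2/y_1)'\,dz$ has the test residues, and Lemma~\ref{lem:operator} applies.
\end{proof}

For $\boldsymbol{m}=(m_\alpha)\in\Z^{\cA}$ we define
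\[
h_{\boldsymbol{m}}(z) \, = \, \prod_{\alpha\in\cA}(1-\alpha z)^{m_\alpha}, \qquad
\sigma_1 \, = \, \sum_{\alpha\in\cA}m_\alpha\alpha\,, \qquad
\sigma_2 \, = \, \sum_{\alpha\in\cA}m_\alpha\alpha^2.
\]
Since $h_{\boldsymbol{m}}(\varphi)=1-\sigma_1z+\frac12(\sigma_1^2-\sigma_2)z^2+O(z^3)$, we obtain
\begin{equation}\label{eq:quadratic}
Q_{\cA}(\boldsymbol{m}) \, := \, 2\Res_0\big(h_{\boldsymbol{m}}(\varphi)\,w_0\,dz\big) \, = \, \sigma_1^2-\sigma_2-2\sigma_1+2\,.
\end{equation}

\begin{proposition}\label{prop:sufficient}
Let $S=S(\cA)$ and suppose that $Q_{\cA}$ has a zero $\boldsymbol{m}$ whose entries are even and non-negative.
\begin{enumerate}
\item\label{prop:sufficient(a)} There are $g\in\SL_2(F)$ and $\sq\in F$ with no pole outside $S$ such that $g.A_*=A_{\SL_2}(\sq)$.
\item\label{prop:sufficient(b)} The operator $L_S$ is equivalent to an operator with no singular point outside $S$.
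\end{enumerate}
\end{proposition}

\begin{proof}
We have $h_{\boldsymbol{m}}(\varphi)/h_{\boldsymbol{m}}(t)=P^2$ with $P\in C[z]$, and we put $w=P^2w_*$. All zeros and poles of $w$ lie in $S$, and its finite poles are $0,x_1,x_2,x_3$. Since $P(x_i)^2=1$ and $Q_{\cA}(\boldsymbol{m})=0$, the differential $w\,dz$ has the test residues. Therefore $w=(\Lambda+R)'$ for some $R\in F$.

\ref{prop:sufficient(a)} Let $v=-w'/(2w)$ and
\[
g \, = \, \begin{pmatrix}1&0\\ v&1\end{pmatrix}\begin{pmatrix}P^{-1}&0\\ 0&P\end{pmatrix}\begin{pmatrix}1&R/w_*\\ 0&1\end{pmatrix}.
\]
Then $g\mathcal{Y}_*$ is the Wronskian matrix of $y_1=\eta/P$ and $y_2=y_1(\Lambda+R)$. It has determinant $1$ and $y_1'=vy_1$. Hence $g.A_*=A_{\SL_2}(\sq)$ with $\sq=v'+v^2$.

\ref{prop:sufficient(b)} The operator $\chi\circ(\partial^2-(w'/w)\partial)\circ\chi^{-1}$ has no singular point outside $S$ and has the solutions $\chi$ and $\chi(\Lambda+R)$. These are the images of $\chi$ and $\chi\Lambda$ under $y\mapsto y+(R/\Lambda')(y'-y\chi'/\chi)$.
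\end{proof}

\section{The Rigidity Theorem}

\begin{theorem}\label{thm:rigid}
If there is an $S(\cA)$-admissible differential over $C$ with the test residues, then $Q_{\cA}$ has a zero in $\Z^{\cA}$.
\end{theorem}

The proof takes up this section. We choose an absolute value on $C$ which is trivial on $\overline{\Q(t)}$ and satisfies
\[
|\delta_1|=\tfrac12\,, \qquad |\delta_2|=\tfrac13\,, \qquad |\delta_3|=\tfrac16\,.
\]
We regard $\overline{\Q(t)}$ as a subfield of the residue field $\wt C$.

We first determine the reduction of $S(\cA)$. The function $w_*$ reduces to $w_0$, and $w_0(x_i)\neq0$ since $x_i$ is transcendental. By \eqref{eq:reduction} the class of $x_i$ contains exactly one zero $x_i+\varepsilon_i$ of $w_*$, and all other zeros of $w_*$ reduce to zeros of $w_0$. The equation $w_*(x_i+\varepsilon_i)=0$ shows that
\begin{equation}\label{eq:epsilon}
|\varepsilon_i| \, = \, |\delta_i| \qquad\text{and}\qquad (\delta_i/\varepsilon_i)^{\sim} \, = \, -w_0(x_i)\,.
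\end{equation}
Thus $S(\cA)$ reduces to $S_0\cup\{x_1,x_2,x_3\}$, where
\[
S_0 \, = \, \{0,\infty\}\cup w_0^{-1}(0)\cup\bigcup_{\alpha\in\cA}\varphi^{-1}(1/\alpha) \, \subset \, \PP(\Qb)\,.
\]
The only points of $S(\cA)$ in the class of $x_i$ are $x_i$ and $x_i+\varepsilon_i$, and the only one in the class of $\infty$ is $\infty$. By Proposition~\ref{prop:generic}~\ref{prop:generic(a)} and Remark~\ref{rem:test}, the set $S_0$ contains no finite critical point of $\varphi$.

Let $\omega=w\,dz$ be a normalized multiple of the differential in the theorem. Its residues at the $x_i$ are $c\delta_i$ for some $c\in C^\times$. In particular, it has poles at $x_1,x_2,x_3$ and at $\infty$. By Corollary~\ref{cor:reduction}, the reduction $\wt\omega$ is $(S_0\cup\{x_1,x_2,x_3\})$-admissible and has a pole at $\infty$. By \eqref{eq:reduction} we have
\begin{equation}\label{eq:resreduced}
|c\delta_i|\leq1 \qquad\text{and}\qquad \Res_{x_i}\wt\omega \, = \, (c\delta_i)^{\sim},
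\end{equation}
and the residues of $\wt\omega$ at all other finite points vanish. We put
\[
M_i \, = \, \ord_{x_i}\wt\omega\,.
\]

\begin{lemma}\label{lem:onepole}
At most one of $M_1,M_2,M_3$ is negative.
\end{lemma}

\begin{proof}
Suppose that $M_i<0$ and $M_j<0$ with $i\neq j$. Let $\xi$ be a finite critical point of $\varphi$. At a place of $\Qb(x_1,x_2,x_3)$ over $t=\varphi(\xi)$, exactly two of the three roots specialize to $\xi$. Since the Galois group is $S_3$, we can choose the place so that these are $x_i$ and $x_j$. We extend the corresponding absolute value to $\wt C$.

In the coordinate $(z-x_i)/(x_j-x_i)$ the points $x_i$ and $x_j$ reduce to $0$ and $1$. Since $\xi\notin S_0$, all other points of $S_0\cup\{x_1,x_2,x_3\}$ reduce to $\infty$. By Corollary~\ref{cor:collision}, applied to $\wt\omega$, both $\Res_{x_i}\wt\omega$ and $\Res_{x_j}\wt\omega$ are non-zero. For the absolute value of $C$ we obtain $|c\delta_i|=|c\delta_j|=1$ from \eqref{eq:resreduced}. This contradicts $|\delta_i|\neq|\delta_j|$.
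\end{proof}

\begin{lemma}\label{lem:scaling}
If $M_i\geq0$, then $|c|=|\delta_i|^{M_i}$. If $M_i=0$, then there is $\kappa_i\in\Qb^\times$ with
\[
\kappa_i\,\wt w(x_i) \, = \, -\wt c\;w_0(x_i)\,.
\]
\end{lemma}

\begin{proof}
Let $\mathcal{D}$ be the disc $|z-x_i|\leq|\varepsilon_i|$. Let $m$ be the sum of the orders of $\omega$ in $\mathcal{D}$ and let $k$ be the number of free poles in the rest of the class of $x_i$. Then $M_i=m-2k$. If $k>0$, then Lemma~\ref{lem:annulus} gives $m=k-1$ and $M_i=-k-1<0$. Hence $k=0$, and we can write
\[
w \, = \, U(z)\prod_{p\in\mathcal{D}}(z-p)^{\ord_pw},
\]
where $U$ has Gauss norm $1$ and has no zero or pole in the class of $x_i$. We have $\wt w=(z-x_i)^{M_i}\wt U$, and $u:=\wt U(x_i)$ is finite and non-zero.

In the coordinate $\zeta=(z-x_i)/\varepsilon_i$ we obtain
\[
\varepsilon_i^{-M_i-1}\omega \, = \, U(x_i+\varepsilon_i\zeta)\,B(\zeta)\,d\zeta\,, \qquad
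B(\zeta) \, = \, \prod_{p\in\mathcal{D}}\Big(\zeta-\frac{p-x_i}{\varepsilon_i}\Big)^{\ord_pw}.
\]
This differential is normalized with respect to $\zeta$ and has the reduction $u\wt B\,d\zeta$. The point $x_i$ reduces to $0$, the point $x_i+\varepsilon_i$ to $1$, and the rest of $S(\cA)$ to $\infty$. By Corollary~\ref{cor:reduction}, the differential $\wt B\,d\zeta$ is $\{0,1,\infty\}$-admissible and has a pole at $0$. It also has a pole of order $M_i+2$ at $\infty$. Lemma~\ref{lem:three} now gives
\[
\kappa_i \, := \, \Res_0(\wt B\,d\zeta) \, \neq \, 0\,.
\]
Since $\wt B$ is a quotient of monic polynomials, Corollary~\ref{cor:algebraic} implies $\wt B\in\Qb(\zeta)$ and so $\kappa_i\in\Qb^\times$.

By Corollary~\ref{cor:reduction}~\ref{cor:reduction(a)}, the residue $c\delta_i\varepsilon_i^{-M_i-1}$ reduces to $u\kappa_i\neq0$. Both assertions follow from this and \eqref{eq:epsilon}.
\end{proof}

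\begin{lemma}\label{lem:regular}
We have $|c|=1$ and $M_1=M_2=M_3=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:onepole} there are two indices $i\neq j$ with $M_i,M_j\geq0$. Lemma~\ref{lem:scaling} gives $|\delta_i|^{M_i}=|c|=|\delta_j|^{M_j}$. Any two of $\frac12,\frac13,\frac16$ are multiplicatively independent, and so $M_i=M_j=0$ and $|c|=1$. By \eqref{eq:resreduced} all residues of $\wt\omega$ vanish.

Let $l$ be the third index and suppose that $M_l<0$. Then $\wt\omega$ is $(S_0\cup\{x_l\})$-admissible with poles at $x_l$ and $\infty$. We choose an absolute value on $\wt C$ which is trivial on $\Qb$ and for which $x_l$ has absolute value greater than $1$. In the coordinate $z/x_l$ the finite points of $S_0$ reduce to $0$, while $x_l$ reduces to $1$. Corollary~\ref{cor:collision} gives $\Res_{x_l}\wt\omega\neq0$, a contradiction. Thus $M_l\geq0$, and Lemma~\ref{lem:scaling} gives $M_l=0$.
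\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemma~\ref{lem:regular} the differential $\wt\omega$ is $S_0$-admissible. It has a pole at $\infty$. So by Corollary~\ref{cor:algebraic} the function $\wt w$ is a constant multiple of $fw_0$ for some $f\in\Qb(z)^\times$. Lemma~\ref{lem:scaling} yields
\[
\kappa_1f(x_1) \, = \, \kappa_2f(x_2)\,.
\]
Applying the automorphism of $\Qb(x_1,x_2,x_3)$ over $\Qb(t)$ which exchanges $x_2$ and $x_3$, we find $f(x_2)=f(x_3)$. Applying the whole group $S_3$, we see that the three values $f(x_i)$ coincide and lie in $\Qb(t)$. Since $t=\varphi(x_1)$ and $x_1$ is transcendental, it follows that
\[
f \, = \, h(\varphi) \qquad\text{with}\quad h\in\Qb(z)^\times.
\]

Let $\tau\in\Qb$ be a zero or a pole of $h$ and let $\xi$ be as in Proposition~\ref{prop:generic}~\ref{prop:generic(b)}. The order of $\wt\omega$ at $\xi$ is non-zero, and $\xi$ is not a double pole with residue zero. Hence $\xi\in S_0$. Since $\ord_\xi w_0=0$, we conclude that $\tau=1/\alpha$ for some $\alpha\in\cA$. Thus $h$ is a constant multiple of $h_{\boldsymbol{m}}$ for some $\boldsymbol{m}\in\Z^{\cA}$. Finally, $\Res_0\wt\omega=0$ means that $Q_{\cA}(\boldsymbol{m})=0$.
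\end{proof}

\part{Undecidability}\label{part:III}

\section{Encoding a Diophantine Equation}

Let $D$ be a polynomial with integer coefficients. We first replace $D=0$ by a system of equations of degree at most two, using the usual device of introducing an unknown for every monomial up to a given degree. We then replace each unknown by $n/2$ for a new unknown $n$, clear denominators, and add the equation $n^2=2n'$ with a further unknown $n'$. This produces a system $\Sigma$ of equations
\begin{equation}\label{eq:sigma}
a+\sum_ib_in_i+\sum_{i\leq j}c_{ij}n_in_j \, = \, 0
\end{equation}
with integer coefficients in unknowns $n_1,\dots,n_r$. If $\Sigma$ has an integer solution, then $D$ has an integer zero. If $D$ has an integer zero, then $\Sigma$ has a solution in even integers. The number $r$ depends only on the number of variables of $D$ and on a bound for its degree.

Let $\mathcal{N}$ be the lattice of all integer vectors $(N_0,(n_i),(N_{ij})_{i\leq j})$ which satisfy
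\[
aN_0+2\sum_ib_in_i+2\sum_{i\leq j}c_{ij}N_{ij} \, = \, 0
\]
for every equation \eqref{eq:sigma} of $\Sigma$. Its rank is at most $r'=(r+1)(r+2)/2$. Let $d=2\cdot3^r+1$, let $\theta^d=2$ and let $E=\Q(\theta)$. We define $\iota\colon\mathcal{N}\to E^2$ by sending a vector to the pair
\[
\Big(\sum_in_i\theta^{3^i},\ \ N_0+\sum_iN_{ii}\theta^{2\cdot3^i}+2\sum_{i<j}N_{ij}\theta^{3^i+3^j}\Big),
\]
and we put $\Gamma=\iota(\mathcal{N})+\Z\cdot(0,\theta)$.

\begin{lemma}\label{lem:parabola}
If $\Gamma$ contains a point $(X,Y)$ with $Y=X^2+2$, then $D$ has an integer zero. If $D$ has an integer zero, then $2\Gamma$ contains such a point.
\end{lemma}

\begin{proof}
The exponents $0$, $1$ and $3^i+3^j$ for $1\leq i\leq j\leq r$ are distinct and smaller than $d=[E:\Q]$. So the point $\iota(N_0,(n_i),(N_{ij}))+(0,k\theta)$ satisfies $Y=X^2+2$ if and only if $N_0=2$, $k=0$ and $N_{ij}=n_in_j$ for all $i\leq j$. A vector of this form lies in $\mathcal{N}$ if and only if $(n_i)$ solves $\Sigma$. If moreover all $n_i$ are even, then it lies in $2\mathcal{N}$.
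\end{proof}

For $(X,Y)\in E^2$ we put $\Delta(X,Y)=Y/2-X-X^2/4$. The two numbers
\[
\alpha^{\pm} \, = \, X/2\pm\sqrt{\Delta(X,Y)}
\]
satisfy
\begin{equation}\label{eq:squares}
(\alpha^{\pm})^2 \, = \, Y/2-X\pm X\sqrt{\Delta(X,Y)}\,.
\end{equation}

\begin{algorithm}
\DontPrintSemicolon
\KwInput{A polynomial $D$ with integer coefficients and a bound for its degree.}
\KwOutput{A set $\cA\subset\Qb\setminus\Q(\sqrt{-3})$ with $4r'+4$ elements and the following two properties. If $Q_{\cA}$ has a zero in $\Z^{\cA}$, then $D$ has an integer zero. If $D$ has an integer zero, then $Q_{\cA}$ has a zero with even non-negative entries.}
Compute $\Sigma$, $E$ and a basis of $\mathcal{N}$.\;
Choose distinct primes $\ell_1,\ell_2$ not dividing $6d$. Put $(X_1,Y_1)=(0,\ell_1\theta)$ and $(X_2,Y_2)=(0,-\ell_2\theta)$.\;
Let $(X_j,Y_j)$ for $3\leq j\leq 2r'+2$ be the images under $\iota$ of the basis vectors and of their negatives, followed by copies of $(0,0)$. Write $\Delta_j$ for the current value of $\Delta(X_j,Y_j)$.\;
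\For{$j=3,\dots,2r'+2$}{
Choose an unramified prime $\mathfrak{p}$ of $E$ of degree one at which $6,\theta,\Delta_1,\dots,\Delta_{j-1}$ are units.\;
Replace $Y_j$ by $Y_j+k\theta$ with $k\in\Z$ such that $\Delta_j$ has valuation $1$ at $\mathfrak{p}$.\;
}
\Return the set $\cA$ of all $\alpha_j^{\pm}=X_j/2\pm\sqrt{\Delta_j}$.
\caption{EncodeEquation\label{alg:encode}}
\end{algorithm}

\begin{proposition}\label{prop:encode}
Algorithm~\ref{alg:encode} terminates and returns a set with the stated properties.
\end{proposition}

\begin{proof}
A number field has infinitely many primes of degree one, so $\mathfrak{p}$ can be found. The integer $k$ exists because $\Delta_j$ is integral at $\mathfrak{p}$, the element $\theta/2$ is a unit there, and $\Z$ maps onto the residue ring modulo $\mathfrak{p}^2$. Thus the algorithm terminates.

For every $j$ there is a prime at which $\Delta_j$ has valuation $1$ while $-3,\Delta_1,\dots,\Delta_{j-1}$ are units. Moreover, $-3$ is not a square in $E$, since $E$ has a real embedding. Hence $-3$ and the $\Delta_j$ are independent modulo squares in $E$. So the $\alpha_j^{\pm}$ are distinct and do not lie in $\Q(\sqrt{-3})$. It also follows that the products of the $\sqrt{\Delta_j}$ over distinct sets of indices are linearly independent over $E$.

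Let $\boldsymbol{m}\in\Z^{\cA}$ have the entry $m_j^{\pm}$ at $\alpha_j^{\pm}$. We put
\[
\mu_j \, = \, \frac{m_j^++m_j^-}{2}\,, \qquad \nu_j \, = \, m_j^+-m_j^-, \qquad (X,Y) \, = \, \sum_j\mu_j(X_j,Y_j)\,.
\]
By \eqref{eq:squares} we have
\[
\sigma_1 \, = \, X+\sum_j\nu_j\sqrt{\Delta_j}\,, \qquad \sigma_2 \, = \, Y-2X+\sum_j\nu_jX_j\sqrt{\Delta_j}\,.
\]
The coefficient of $\sqrt{\Delta_j}$ in $Q_{\cA}(\boldsymbol{m})$ is therefore $\nu_j(2X-X_j-2)$. The second factor is non-zero, because $2X-X_j$ lies in the $\Q$-span of the $\theta^{3^i}$. It follows that
\begin{equation}\label{eq:criterion}
Q_{\cA}(\boldsymbol{m})=0 \quad\iff\quad \text{all } \nu_j=0 \ \text{ and } \ Y=X^2+2\,.
\end{equation}

If $Q_{\cA}(\boldsymbol{m})=0$, then all $\mu_j$ are integers and $(X,Y)\in\Gamma$. So $D$ has an integer zero by Lemma~\ref{lem:parabola}. For the converse, note that the first two pairs $(X_j,Y_j)$ generate $\Z\cdot(0,\theta)$ as a monoid. Hence all pairs together generate $\Gamma$ as a monoid. If $D$ has an integer zero, then the point of $2\Gamma$ given by Lemma~\ref{lem:parabola} can be written with even coefficients $\mu_j\geq0$. By \eqref{eq:criterion}, the choice $m_j^{\pm}=\mu_j$ gives the required zero of $Q_{\cA}$.
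\end{proof}

\section{The Main Theorem}

\begin{theorem}\label{thm:main}
Let $C$ be an algebraically closed field of characteristic zero with algebraically independent elements $t,\delta_1,\delta_2$. Let $D$ be a polynomial with integer coefficients, let $\cA$ be the output of Algorithm~\ref{alg:encode} and let $S=S(\cA)$. The following are equivalent.
\begin{enumerate}
\item\label{main(a)} The polynomial $D$ has an integer zero.
\item\label{main(b)} The matrix $A_*$ is gauge equivalent to $A_{\SL_2}(\sq)$ for some $\sq\in F$ with no pole outside $S$.
\item\label{main(c)} The operator $L_S$ is equivalent to an operator without apparent singularities.
\item\label{main(d)} There is an $S$-admissible differential with the test residues.
\end{enumerate}
In \ref{main(b)} one may use gauge transformations either in $\SL_2(F)$ or in $\GL_2(F)$.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:test}, an operator equivalent to $L_S$ has no apparent singularity if and only if it has no singular point outside $S$. Propositions~\ref{prop:encode} and \ref{prop:sufficient} show that \ref{main(a)} implies \ref{main(b)} and \ref{main(c)}. Each of these implies \ref{main(d)} by Proposition~\ref{prop:necessary}. Finally, \ref{main(d)} implies \ref{main(a)} by Theorem~\ref{thm:rigid} and Proposition~\ref{prop:encode}.
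\end{proof}

By the theorem of M.~Davis, H.~Putnam, J.~Robinson and Yu.~Matiyasevich (cf.\ \cite{Mat}), there is a polynomial $\mathcal{U}\in\Z[T_0,\dots,T_k]$ such that no algorithm decides, for given $e\in\Z_{\geq0}$, whether $D_e=\mathcal{U}(e,T_1,\dots,T_k)$ has an integer zero. We apply Algorithm~\ref{alg:encode} to $D_e$ with the degree bound $\deg\mathcal{U}$ and denote the resulting set $S(\cA)$ by $S^{(e)}$. By Remark~\ref{rem:test} its cardinality $N$ does not depend on $e$.

For the rest of the paper we assume that $C$ is computable. Then $S^{(e)}$ and $L_{S^{(e)}}$ can be computed from $e$, and we obtain the following result.

\begin{corollary}
Neither of the following problems can be solved by an algorithm.
\begin{enumerate}
\item Given a Fuchsian operator of order two over $F$, decide whether it is equivalent to an operator without apparent singularities.
\item Given a set $S\subset\PP(C)$ of $N$ points which contains $\infty$ and the poles of $A_*$, decide whether $A_*$ is gauge equivalent to some $A_{\SL_2}(\sq)$ with no pole outside $S$.
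\end{enumerate}
\end{corollary}

Now let $C\subset\CC$. We define $N$ matrices in $\SL_2(C)$ by
\[
G_i \, = \, -\begin{pmatrix}1&\delta_i\\ 0&1\end{pmatrix} \quad (i=1,2,3), \qquad
G_4 \, = \, (-1)^{N-1}\begin{pmatrix}1&-\delta_1-\delta_2-\delta_3\\ 0&1\end{pmatrix}
\]
and $G_5=\dots=G_N=-I$. They commute and their product is $I$. Assigning them to $N$ distinct points therefore defines a monodromy representation, independently of any choice of loops.

\begin{corollary}\label{cor:hilbert}
No algorithm decides, for given distinct points $p_1,\dots,p_N\in\PP(C)$, whether there is a Fuchsian equation of order two over $\CC(z)$ with exactly these singular points and with the monodromy matrices $G_1,\dots,G_N$.
\end{corollary}

\begin{proof}
We enumerate $S=S^{(e)}$ beginning with $x_1,x_2,x_3,\infty$. Then the $G_i$ are the monodromy matrices of $L_S$ in the basis $2\pi\sqrt{-1}\,\chi$, $\chi\Lambda$. An operator over $\CC(z)$ is equivalent to $L_S$ if and only if it is Fuchsian and has the same monodromy up to conjugation (cf.\ \cite[Chapters~5 and 6]{vdPS}). By Theorem~\ref{thm:main} for the field $\CC$, the required equation exists if and only if $D_e$ has an integer zero.
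\end{proof}

\begin{remark}
Suppose that $D_e$ has an integer zero, and let $b(e)$ be the least bound for the absolute values of the local exponents of an equation as in Corollary~\ref{cor:hilbert}. Then $b$ is not bounded by any computable function. Indeed, the two exponents at $p\in S^{(e)}$ differ by $\ord_p\omega+1$, where $\omega$ is the differential of Proposition~\ref{prop:necessary}. A bound for the exponents thus bounds the orders of $\omega$ and the number of its free poles. Elimination would then decide condition \ref{main(d)} of Theorem~\ref{thm:main}.
\end{remark}

\section{The Number of Apparent Singularities in Higher Order}

Let $S\subset\PP(\CC)$ be finite with $\infty\in S$ and let $\varrho$ be a representation of $\pi_1(\PP(\CC)\setminus S)$ of dimension $n$. Consider the Fuchsian operators $L$ with monodromy $\varrho$ whose solutions are holomorphic outside $S$. Let $\mathrm{app}(L)$ be the number of zeros of the Wronskian outside $S$, counted with multiplicity. These zeros are the singular points of $L$ outside $S$. We denote the minimum of $\mathrm{app}(L)$ by $\mathrm{app}(S,\varrho)$.

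\begin{theorem}
For every $n\geq2$, the number $\mathrm{app}(S,\varrho)$ is not a computable function of $S\subset\PP(C)$ and of the monodromy matrices in $\GL_n(C)$.
\end{theorem}

\begin{proof}
Let $S=S^{(e)}$ and let $\varrho_2$ be given by $G_1,\dots,G_N$. We fix a prime $\ell>\max(n,N)$. For $3\leq j\leq n$ let $\psi_j$ be the monodromy of $\prod_{p\in S\setminus\{\infty\}}(z-p)^{j/\ell}$, and put
\[
\varrho_n \, = \, \varrho_2\oplus\psi_3\oplus\dots\oplus\psi_n\,.
\]
At each point of $S$, different summands have no local eigenvalue in common.

The operators $L$ considered for $\varrho_n$ are exactly the least common left multiples of such operators $L_2,L_3,\dots,L_n$ for the summands. At a point of $S$ the indicial polynomials of the $L_j$ are pairwise coprime and divide that of $L$. Their degrees add up to $n$. Hence the sum $\epsilon(L)$ of all exponents of $L$ at the points of $S$ equals $\sum_j\epsilon(L_j)$. For an operator of order $n$ the Fuchs relation reads
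\[
\epsilon(L)+\mathrm{app}(L) \, = \, (N-2)\binom n2\,.
\]
Applying it to $L$ and to each $L_j$, we obtain
\[
\mathrm{app}(L) \, = \, \sum_{j=2}^n\mathrm{app}(L_j)+(N-2)\Big(\binom n2-1\Big).
\]
For $j\geq3$ we can achieve $\mathrm{app}(L_j)=0$. So $\mathrm{app}(S,\varrho_n)$ equals $(N-2)(\binom n2-1)$ if and only if $\mathrm{app}(S,\varrho_2)=0$. By the proof of Corollary~\ref{cor:hilbert}, this holds if and only if $D_e$ has an integer zero.
\end{proof}

\part{Appendix}
\appendix

\section{The Choice of the Polynomial $q$}\label{app:generic}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Let $V\cong\Qb^{\,6}$ be the space of polynomials of degree at most five. We show that the unsuitable $q\in V$ lie in a proper closed subset. This suffices, since $\Q^6$ is Zariski dense in $V$.

We first exclude the polynomials of smaller degree, and those for which $w_0$ vanishes at one of the four points over the finite critical values of $\varphi$. This removes five hyperplanes and gives \ref{prop:generic(a)}. It also gives \ref{prop:generic(b)} when $\tau$ is a critical value. Indeed, the orders of $h(\varphi)\,w_0\,dz$ at the two points over $\tau$ are then $\ord_\tau h$ and $2\ord_\tau h$, and these cannot both be $-2$.

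Now suppose that \ref{prop:generic(b)} fails for some $h$ at a non-critical value $\tau$. If $h$ has a double pole at $\tau$, then we define $\lambda\in\Qb$ by
\[
h(z) \, = \, h_0(z-\tau)^{-2}\big(1+\lambda(z-\tau)+\dots\big).
\]
Otherwise we put $\lambda=0$. Computing the residue in the local coordinate $\varphi$, we see that every $\xi\in\varphi^{-1}(\tau)$ with $\xi\neq0$ satisfies one of the equations
\[
w_0(\xi) \, = \, 0\,, \qquad (w_0/\varphi')'(\xi)+\lambda w_0(\xi) \, = \, 0\,.
\]
Each of them is an affine linear condition on $(q(\xi),q'(\xi))$ with non-zero linear part. By Hermite interpolation, the values of $q$ and $q'$ at three distinct points are coordinates on $V$. So for fixed $\tau$ and $\lambda$, and for a fixed choice of one equation at each point, these conditions are independent.

For $\tau\neq0$ there are three conditions, which depend on the two parameters $\tau$ and $\lambda$. For $\tau=0$ there are two conditions, which depend on the single parameter $\lambda$. In both cases the polynomials concerned lie in a constructible set of dimension at most five.
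\end{proof}

\section*{Notation}
\begin{center}
\begin{tabular}{ll}
$C$, $F$ & the field of constants and the differential field $C(z)$\\
$t,\delta_1,\delta_2$ & algebraically independent constants; $\delta_3=\delta_1\delta_2$\\
$\varphi$, $x_i$ & the polynomial $z^3+z$ and the roots of $\varphi(z)=t$\\
$\Lambda$ & a primitive of $\sum_i\delta_i/(z-x_i)$\\
$w_0$, $w_*$ & the functions $z^{-3}+z^{-2}+z^{-1}+q$ and $w_0+\Lambda'$\\
$A_*$, $L_S$ & the matrix and the operator of Definition~\ref{def:test}\\
$S(\cA)$ & the set of singular points attached to $\cA$\\
$Q_{\cA}$ & the quadratic polynomial \eqref{eq:quadratic}\\
$\wt p$, $\wt\omega$ & the reductions of a point and of a normalized differential\\
$M_i$ & the order of $\wt\omega$ at $x_i$\\
$S^{(e)}$, $N$ & the set of singular points attached to $D_e$ and its cardinality
\end{tabular}
\end{center}

\end{document}
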